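# Beta invariants and the Taylor coefficients of matroid Ehrhart polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chavez, Dorpalen-Barry, Ferroni, Liu, Rincón and Vindas-Meléndez proved that the linear coefficient of $\operatorname{ehr}(M,t-1)$ is a normalized beta invariant, and hence nonnegative. We determine every coefficient: the coefficient of $t^j$ is an explicit universal combination of products of at most $j$ beta invariants of minors. We also find the exact extent of the positivity. The inequality $\operatorname{ehr}^{(j)}(M,a)\ge0$ holds for all matroids if and only if $j\le1$ and $a$ is an integer with $a\ge-1$.

## 1. Introduction

Let $M$ be a matroid of rank $k$ on $E=[n]$, $n\ge1$, with rank function $r$ and nullity $\nu(A)=|A|-r(A)$. Write $P(M)$ for its base polytope and $\operatorname{ehr}(M,t)$ for the Ehrhart polynomial of $P(M)$. Put
$$\chi_M(v)=\sum_{A\subseteq E}(-1)^{|A|}v^{k-r(A)},\qquad \beta(M)=(-1)^{k-1}\chi_M'(1),\qquad \mathrm B(a,b)=\frac{(a-1)!\,(b-1)!}{(a+b-1)!}.$$

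### Previous results

The theorem of [5] states that if $M$ has no loops or coloops, then
$$\operatorname{ehr}'(M,-1)=\mathrm B(k,n-k)\,\beta(M)\ge0.\tag{1}$$
Its proof uses valuativity and a computation for snake matroids. The authors note that they know no conceptual reason why the constant depends only on $k$ and $n$.

Jochemko–Ravichandran [11] and Castillo–Liu [4] proved $\operatorname{ehr}'(P,0)\ge0$ for integral generalized permutohedra. Panzer [19] expressed $\operatorname{ehr}'(M,0)$ through the Tutte polynomial. Higher coefficients at $0$ can be negative, as Ferroni showed [8], although they are nonnegative for polypositroids [21]. Liu–Zhang [16] study arbitrary centres and show that all Taylor coefficients of the Ehrhart polynomial of a $d$-dimensional lattice polytope are positive at $\lfloor (d-1)/2\rfloor$.

The whole polynomial $\operatorname{ehr}(M,t)$ can be computed from valuative decompositions [7]. To my knowledge, however, neither an analogue of (1) for higher derivatives nor its positivity at positive integers was known.

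### New results

A *flag of length $m$* is a chain of flats $\emptyset=F_0\subsetneq\dots\subsetneq F_m=E$. Its minors are $M_s=(M|F_s)/F_{s-1}$, of rank $k_s$ and size $n_s$. Its *type* is the sequence $(k_s,n_s)_{s=1}^m$. For functions $h_1,\dots,h_m$ meromorphic near $u=1$, define
$$\langle h_1,\dots,h_m\rangle=\operatorname*{Res}_{u_m=1}\cdots\operatorname*{Res}_{u_1=1}\frac{h_1(u_1)\cdots h_m(u_m)}{(u_1-u_2)\cdots(u_{m-1}-u_m)\,u_m}.$$
This is a multilinear expression in finitely many Laurent coefficients. Complex powers always use the principal branch.

**Theorem A.** *Let $M$ have no loops or coloops.*

*(a) We have*
$$\operatorname{ehr}(M,t-1)=\sum_{\text{flags}}\left\langle\frac{u^{n_1-k_1}\chi_{M_1}(u^t)}{(u-1)^{n_1}},\dots,\frac{u^{n_m-k_m}\chi_{M_m}(u^t)}{(u-1)^{n_m}}\right\rangle,$$
*and the term of a flag of length $m$ is a polynomial divisible by $t^m$.*

*(b) There are polynomials $\Phi_{\rm type}(t)\in t^m\mathbb Q[t]$, given by (6) below and depending only on the type, such that*
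$$\operatorname{ehr}(M,t-1)=\sum_{\text{flags}}\beta(M_1)\cdots\beta(M_m)\,\Phi_{\rm type}(t).$$
*Thus the coefficient of $t^j$ involves only products of at most $j$ beta invariants.*

*(c) The coefficient of $t$ is given by (1). The coefficient of $t^2$ is*
$$k\delta\,\beta(M)-\sum_F\beta(M|F)\beta(M/F)\Big(\delta+(-1)^k\sum_{i=1}^{|F|-1}\lambda\big(\nu(F),i\big)\,\lambda\big(n-k-\nu(F)-1,\,n-1-i\big)\Big).$$
*Here $F$ runs over the nonempty proper flats, $\lambda(a,b)=\frac{d}{dx}\binom xb\big|_{x=a}$, and*
$$\delta=\mathrm B(k,n-k)\Big(\sum_{i=1}^{n-k-1}\frac1i-\sum_{i=1}^{k-1}\frac1i\Big).$$

*(d) Let $N$ be any matroid on $E$, and let $L(t,s)$ be the polynomial counting lattice points of $tP(M)+sP(N)$. Then*
$$\partial_sL(-1,0)=(-1)^{k-\operatorname{rk}N}\,\mathrm B(k,n-k)\,\beta(N).$$

The products in (b) are, up to sign, the weights of the Chern–Schwartz–MacPherson cycles of $M$ [17].

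The bound "at most $j$" is optimal. If $M$ has $j$ components, then the coefficient of $t^j$ is positive by (1), whereas every flag of length less than $j$ has a disconnected minor and so has product zero.

The proof does not use (1) or valuativity. It also explains the constant in (1). The gradient at $-r$ of the lattice-point polynomial of generalized permutohedra depends only on $k$ and $n$, and it reproduces Crapo's alternating sum term by term; see (7).

For an integer-valued submodular function $f$ on $2^E$ with $f(\emptyset)=0$, let
$$P(f)=\{x\in\mathbb R^E: x(A)\le f(A)\text{ for all }A,\ x(E)=f(E)\},\qquad x(A)=\sum_{i\in A}x_i.$$
These are the integral generalized permutohedra. For a lattice point $x$ of such a polytope $Q$, define the activity numbers
$$\operatorname{ia}_A(x)=\#\{i\in A: x-\mathbf e_i+\mathbf e_j\notin Q\text{ for all }j\in A,\ j<i\},$$
$$\operatorname{ea}_A(x)=\#\{i\notin A: x+\mathbf e_i-\mathbf e_j\notin Q\text{ for all }j\notin A,\ j<i\}.$$
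Both are positive when $\emptyset\ne A\ne E$.

**Theorem B.** *Let $P=P(f)$ and $c\in P$. For every integer $a\ge0$,*
$$\operatorname{ehr}'(P,a)=\sum_{\emptyset\ne A\subsetneq E}\big(f(A)-c(A)\big)\sum_{\substack{x\in aP\cap\mathbb Z^E\\ x(A)=af(A)}}\mathrm B\big(\operatorname{ia}_A(x),\operatorname{ea}_A(x)\big),$$
*with activities taken in $aP$. In particular, $\operatorname{ehr}'(P,a)>0$ unless $P$ is a point.*

For $a=0$ the inner sum is $\mathrm B(|A|,n-|A|)$. This recovers the positivity theorem of [4, 11] and the formula of [19].

**Theorem C.** *Let $j\ge0$ be an integer and $a\in\mathbb R$. Then $\operatorname{ehr}^{(j)}(M,a)\ge0$ for every matroid $M$ if and only if*
$$j\in\{0,1\}\quad\text{and}\quad a\in\{-1,0,1,2,\dots\}.$$
*In every other case there is a connected counterexample.*

Consequently, Ehrhart polynomials of matroids have arbitrarily large real roots. Also, there is no constant $a$ such that $\operatorname{ehr}(M,t+a)$ has nonnegative coefficients for all $M$.

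## 2. Brion's formula for arbitrary set functions

All set functions vanish on $\emptyset$. Standard facts about submodular functions can be found in [18].

Let $f:2^E\to\mathbb C$, and let $\sigma=(\sigma_1,\dots,\sigma_l)$ be an ordering of a subset of $E$. Define
$$v_\sigma(f)=\sum_{i=1}^l\big(f(\{\sigma_1,\dots,\sigma_i\})-f(\{\sigma_1,\dots,\sigma_{i-1}\})\big)\mathbf e_{\sigma_i},\qquad w_\sigma=\prod_{i=1}^{l-1}\frac1{1-z_{\sigma_{i+1}}/z_{\sigma_i}}.$$
Summing over all orderings of $E$, set
$$\mathcal E(f;z)=\sum_\sigma w_\sigma\,z^{v_\sigma(f)}.$$
Brion's formula [2], applied with the braid fan (see also [20]), states that
$$\mathcal E(f;z)=\sum_{x\in P(f)\cap\mathbb Z^E}z^x\qquad\text{if $f$ is integer-valued and submodular.}\tag{2}$$

An *exponential polynomial* is a finite sum $\sum_c p_c(t)c^t$ with polynomials $p_c$ and real bases $c>0$. It is determined by its values at the positive integers.

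**Lemma 1.** *The function $\mathcal E(f;z)$ is holomorphic in $(f,z)$ on the region where all $\operatorname{Re}z_i>0$. Its Taylor coefficients at $z=\mathbf 1$ are polynomials in $f$. For fixed real $f$ and positive $z$, the function $t\mapsto\mathcal E(tf;z)$ is an exponential polynomial.*

*Proof.* Let $\Delta=\prod_{i<j}(z_i-z_j)$. Each $\Delta w_\sigma$ is a polynomial. On $z_i=z_j$, only orderings in which $i$ and $j$ are adjacent contribute to $\Delta\mathcal E$. These cancel in pairs when $i$ and $j$ are swapped, because the swap preserves the sum of the $i$th and $j$th coordinates of $v_\sigma$ and all its other coordinates. Hence $\mathcal E$ is holomorphic.

Restrict to a line $z+s\zeta$, where $\zeta$ has distinct coordinates. Each Taylor coefficient of $\mathcal E$ in $s$ is then a fixed finite linear combination of those of $\Delta\mathcal E$. The latter are sums of terms $z^{v_\sigma(f)}\cdot(\text{polynomial in }f)$. Finitely many such lines determine each homogeneous Taylor component, so the remaining claims follow. ∎

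Write $\mathcal E(f)=\mathcal E(f;\mathbf1)$. This is a polynomial in $f$, and $\operatorname{ehr}(P(f),t)=\mathcal E(tf)$ for integer-valued submodular $f$. Regarding a vector $c$ as the set function $A\mapsto c(A)$, the definition gives
$$\mathcal E(f+c)=\mathcal E(f),\qquad \mathcal E(f;\mu z)=\mu^{f(E)}\mathcal E(f;z)\quad(\mu>0).\tag{3}$$

We also need the functions $H_\emptyset=1$ and
$$H_A(u;z)=\sum_{\tau\text{ ordering of }A}\frac{w_\tau z^{v_\tau(f)}}{1-u/z_{\operatorname{last}(\tau)}}\qquad(A\neq\emptyset).$$
By the same cancellation, $H_A\prod_{i\in A}(u-z_i)$ is a polynomial in $u$ of degree less than $|A|$, with coefficients holomorphic in $z$.

Call a function *polar* if it is a polynomial in $(u-1)^{-1}$ without constant term. Then $H_A(u):=H_A(u;\mathbf1)$ is polar for $A\ne\emptyset$, and $H_E(0)=\mathcal E(f)$.

## 3. The expansion at $-1$

The next lemma is a Birkhoff factorization in an incidence algebra. The recursion it yields is the one familiar from renormalization [6].

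**Lemma 2.** *For $A\subseteq S$, put*
$$\phi_{AS}=u^{f(S)-f(A)}\Big(\frac u{u-1}\Big)^{|S\setminus A|}.$$
*For every $S\subseteq E$, the function $\sum_{A\subseteq S}H_A\phi_{AS}$ is holomorphic at $u=1$.*

*Proof.* Take distinct $z_i$ near $1$ and consider
$$G(u)=\sum_{A\subseteq S}H_A(u;z)\,u^{f(S)-f(A)}\prod_{j\in S\setminus A}\frac u{u-z_j}.$$
Expand $G$ into terms indexed by pairs $(A,\tau)$. A term has a pole at $z_i$ only if $i\in S\setminus A$ or $\tau$ ends in $i$. For $i\in S\setminus A$, the term $(A,\tau)$ has residue
$$w_{\tau i}\,z^{v_\tau(f)}\,z_i^{f(S)-f(A)+1}\prod_{j\in S\setminus(A\cup i)}\frac{z_i}{z_i-z_j},$$
and the term $(A\cup i,\tau i)$ has the opposite residue. So $G$ is holomorphic on $|u-1|<1$.

As $z\to\mathbf1$, $G$ converges uniformly near the circle $|u-1|=1/2$ to the function in the statement. By Cauchy's formula, the limit has no pole at $1$. ∎

Now let $M$ have no loops or coloops, and let $g$ be any set function. For $A\subseteq S$, put
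$$\theta_{AS}=\frac{u^{\nu(S)-\nu(A)}}{(u-1)^{|S\setminus A|}},\qquad \psi_{AS}=\theta_{AS}\sum_{A\subseteq C\subseteq S}(-1)^{|C\setminus A|}u^{g(S)-g(C)}.$$

**Proposition 3.** *We have*
$$\mathcal E(g-r)=\sum_{\emptyset=A_0\subsetneq\dots\subsetneq A_m=E}\langle\psi_{A_0A_1},\dots,\psi_{A_{m-1}A_m}\rangle.$$
*The term of a chain of length $m$ is a polynomial in $g$ that vanishes to order at least $m$ at $g=0$.*

*Proof.* Take $f=g-r$ in Lemma 2. Since $\theta_{AC}\theta_{CS}=\theta_{AS}$, Möbius inversion gives
$$\phi_{AS}=\theta_{AS}\,u^{g(S)-g(A)}=\sum_{A\subseteq C\subseteq S}\theta_{AC}\psi_{CS}.$$
Set $\widetilde H_C=\sum_{A\subseteq C}H_A\theta_{AC}$. Then $\sum_{C\subseteq S}\widetilde H_C\psi_{CS}$ is holomorphic at $1$. The two hypotheses on $M$ now enter separately.

*No loops.* Because $\nu$ is monotone, $\theta_{AC}$ has no pole other than $1$. It is $O(u^{r(A)-r(C)})$ at infinity. For $C\ne\emptyset$ we have $r(C)>0$, so every term of $\widetilde H_C$ vanishes at infinity. Hence $\widetilde H_C$ is polar.

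*No coloops.* For $A\ne E$ we have $\nu(A)<\nu(E)$, so $\theta_{AE}(0)=0$. Hence $\widetilde H_E(0)=H_E(0)=\mathcal E(g-r)$.

Since $\psi_{SS}=1$, it follows that for $S\ne\emptyset$ the function $\widetilde H_S$ is minus the principal part of $\sum_{C\subsetneq S}\widetilde H_C\psi_{CS}$. That is,
$$\widetilde H_S(u)=\sum_{C\subsetneq S}\operatorname*{Res}_{v=1}\frac{\widetilde H_C(v)\psi_{CS}(v)}{v-u}.$$
Iterating down to $\widetilde H_\emptyset=1$ and setting $u=0$ gives the formula.

Finally, $u^x=\sum_l\binom xl(u-1)^l$. So for $A\ne S$, every Laurent coefficient of $\psi_{AS}$ is a polynomial in $g$ that vanishes at $g=0$. Multilinearity gives the last claim. ∎

### Proof of Theorem A

**(a)** Take $g=tr$. The alternating sum in $\psi_{AS}$ becomes $\chi_{(M|S)/A}(u^t)$, which is zero if the minor has a loop. All minors of a chain are loopless exactly when the chain consists of flats.

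**(b)** We use Kung's identity [14], valid for any matroid $N$:
$$\chi_N(vy)=\sum_{F\subseteq E(N)}\chi_{N|F}(v)\,v^{\operatorname{rk}(N/F)}\chi_{N/F}(y).$$
To check it, expand the right side over triples $A\subseteq F\subseteq C$. The sum over $F$ forces $A=C$.

For nonempty loopless $N$, differentiation at $y=1$ gives
$$\chi_N'(v)=\sum_{F\text{ proper flat}}\chi_{N|F}(v)\,v^{\operatorname{rk}(N/F)-1}\chi'_{N/F}(1).\tag{4}$$
Define polynomials by $Q_\emptyset=1$ and
$$Q_{k_1,\dots,k_m}(v)=\int_1^vQ_{k_1,\dots,k_{m-1}}(y)\,y^{k_m-1}\,dy.$$
Then $(v-1)^m$ divides $Q_{k_1,\dots,k_m}$. Integrating (4), with $\chi_N(1)=0$, gives by induction
$$\chi_N(v)=\sum_{\text{flags of }N}(-1)^{\operatorname{rk}N-m}\beta(N_1)\cdots\beta(N_m)\,Q_{k_1,\dots,k_m}(v).\tag{5}$$

Substitute (5) into every entry in (a), and collect terms according to the refined flag. For an interval $J=\{p,\dots,q\}\subseteq[m]$, put $k_J=\sum_{s\in J}k_s$, $n_J=\sum_{s\in J}n_s$, and
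$$h_J(u)=\frac{u^{n_J-k_J}\,Q_{k_p,\dots,k_q}(u^t)}{(u-1)^{n_J}}.$$
We obtain (b) with
$$\Phi_{\rm type}(t)=(-1)^{k-m}\sum_{J_1,\dots,J_l}\langle h_{J_1},\dots,h_{J_l}\rangle,\tag{6}$$
summed over all ways of cutting $[m]$ into consecutive nonempty intervals, listed from left to right. Every Laurent coefficient of $h_J$ lies in $t^{|J|}\mathbb Q[t]$. Hence $\Phi_{\rm type}\in t^m\mathbb Q[t]$.

**(c)** We have
$$\Big\langle\frac{u^{n-k+x}}{(u-1)^n}\Big\rangle=\binom{x+n-k-1}{n-1}=(-1)^{k-1}\big(\mathrm B(k,n-k)\,x+\delta x^2+O(x^3)\big).$$
Put $\Sigma=\sum_F\beta(M|F)\beta(M/F)$. By (5),
$$(-1)^{k-1}\chi_M(u^t)=\beta(M)\,t\log u+\big(k\beta(M)-\Sigma\big)\frac{t^2\log^2u}{2}+O(t^3).$$
So the flag of length one in (a) contributes
$$\mathrm B(k,n-k)\beta(M)\,t+\delta\big(k\beta(M)-\Sigma\big)t^2+O(t^3).$$

The flag $\emptyset\subsetneq F\subsetneq E$ contributes $(-1)^k\beta(M|F)\beta(M/F)\langle h_1,h_2\rangle t^2+O(t^3)$, where $h_s=u^{n_s-k_s}(u-1)^{-n_s}\log u$. The principal part of $h_1$ is $\sum_{i=1}^{|F|-1}\lambda(\nu(F),i)(u-1)^{i-|F|}$. Therefore
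$$\langle h_1,h_2\rangle=-\sum_{i=1}^{|F|-1}\lambda(\nu(F),i)\,\lambda(n-k-\nu(F)-1,\,n-1-i).$$
Longer flags contribute $O(t^3)$, which proves (c).

**(d)** Only the chain of length one contributes to the part of Proposition 3 that is linear in $g$. The first display in the proof of (c) then gives
$$\frac{\partial\mathcal E}{\partial f(A)}(-r)=(-1)^{k+|A|}\,\mathrm B(k,n-k)\qquad(\emptyset\ne A\subseteq E).\tag{7}$$
Now use $L(t,s)=\mathcal E(tr+sr_N)$ and $\sum_A(-1)^{|A|}r_N(A)=(-1)^{\operatorname{rk}N}\beta(N)$. ∎

**Example.** For $U_{3,8}$ we have $\beta=15$ and $\delta=\frac1{105}\cdot\frac7{12}=\frac1{180}$. The only contributing flats are the eight points, each with product $5$. The quadratic coefficient is $(45-40)/180=1/36$, in agreement with the polynomial displayed in [5].

## 4. The derivative at nonnegative integers

We use Kálmán's polymatroid activities [12]. The decomposition in the next lemma is known (see [1, 3]), and we include its short proof.

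Let $f$ be integer-valued and submodular, and let $A\ne\emptyset$. For a lattice point $x$ of $P(f|A)$, let $\operatorname{Int}(x)$ be the set of $i\in A$ such that $x-\mathbf e_i+\mathbf e_j\notin P(f|A)$ for all $j\in A$ with $j<i$.

**Lemma 4.** *We have*
$$H_A(u;z)=\sum_{x\in P(f|A)\cap\mathbb Z^A}z^x\prod_{i\in\operatorname{Int}(x)}\frac1{1-u/z_i}.$$

*Proof.* Lowering the single value $f(A)$ by $s\ge0$ keeps $f|A$ submodular and changes $v_\tau$ by $-s\mathbf e_{\operatorname{last}(\tau)}$. Expanding in $u$ and applying (2) gives
$$H_A=\sum_yz^yu^{f(A)-y(A)},$$
where $y\in\mathbb Z^A$ satisfies $y(S)\le f(S)$ for all $S\subseteq A$. These $y$ are exactly the integer vectors lying coordinatewise below a lattice point of $P(f|A)$. It suffices to show that for each $y$ there is a unique such point $x\ge y$ with $x-y$ supported on $\operatorname{Int}(x)$.

The lexicographically largest $x\ge y$ has this property, since otherwise some $x-\mathbf e_i+\mathbf e_j$ with $j<i$ would be a larger one.

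Conversely, suppose that $x$ has the property and that $x'\ge y$ is lexicographically larger. Let $j$ be the first index where they differ. By the exchange property, there is $i$ with $x'_i<x_i$ and $x-\mathbf e_i+\mathbf e_j\in P(f|A)$. Then $i>j$, so $i\notin\operatorname{Int}(x)$. But $y_i\le x_i'<x_i$, a contradiction. ∎

### Proof of Theorem B

Fix $\emptyset\ne A\subsetneq E$ and distinct positive $z_i$. Put $(f/A)(S)=f(A\cup S)-f(A)$.

A term of $\mathcal E(f;z)$ depends on $f(A)$ only if $\sigma=\tau\pi$, where $\tau$ orders $A$ and $\pi$ orders $E\setminus A$. Let $i$ be the last element of $\tau$ and $j$ the first element of $\pi$. Differentiation with respect to $f(A)$ multiplies the term by $\log(z_i/z_j)$. Since
$$\frac{\log(z_i/z_j)}{1-z_j/z_i}=\int_0^\infty\frac1{(1+u/z_i)(1+z_j/u)}\frac{du}u,$$
we obtain
$$\frac{\partial\mathcal E}{\partial f(A)}(f;z)=\int_0^\infty H_A(-u;z)\sum_\pi\frac{w_\pi z^{v_\pi(f/A)}}{1+z_{\operatorname{first}(\pi)}/u}\,\frac{du}u.$$

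Lemma 4 evaluates the first factor. Reversing $\pi$ and inverting $z$ identifies the second factor with the function $H$ of the polytope $-P(f/A)$, evaluated at $-1/u$. So Lemma 4 evaluates this factor too.

The face $x(A)=f(A)$ of $P(f)$ is $P(f|A)\times P(f/A)$. Letting $z\to\mathbf1$, dominated convergence gives
$$\frac{\partial\mathcal E}{\partial f(A)}(f)=\sum_x\int_0^\infty\frac{du/u}{(1+u)^{\operatorname{ia}_A(x)}(1+1/u)^{\operatorname{ea}_A(x)}}=\sum_x\mathrm B\big(\operatorname{ia}_A(x),\operatorname{ea}_A(x)\big),\tag{8}$$
where $x$ runs over the lattice points of this face.

By (3), $\operatorname{ehr}(P,t)=\mathcal E\big(af+(t-a)(f-c)\big)$, and $f(E)=c(E)$. The chain rule and (8), applied to $af$, give the formula.

Each inner sum in the formula is positive, and each $f(A)-c(A)$ is nonnegative. If all these differences vanish, then $P=\{c\}$. ∎

## 5. Proof of Theorem C

Deleting loops and coloops does not change the Ehrhart polynomial. So the stated inequalities follow from Theorem A for $a=-1$, and from lattice-point counting and Theorem B for $a\ge0$.

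For integers $a\le-2$, we have $\operatorname{ehr}(U_{1,2},a)=a+1<0$ and $\operatorname{ehr}'(U_{1,3},a)=a+\frac32<0$. It remains to construct a counterexample whenever
$$a\notin\mathbb Z\quad\text{or}\quad j\ge2.\tag{9}$$

### 5.1. Centres $a\le0$

We use Ferroni's sparse paving construction. Fix $k>3-a$ and let $n\to\infty$. By [10] (see [8]), there is a sparse paving matroid $M$ of rank $k$ on $n$ elements with $\ell\ge\frac1n\binom nk$ circuit-hyperplanes. For large $n$ it is connected: it has no coloops, so each component has rank at least $k-1$.

By [8],
$$\operatorname{ehr}(M,t)=\operatorname{ehr}(U_{k,n},t)-\ell\,T_n(t),$$
where, by [13] and [9] respectively,
$$\operatorname{ehr}(U_{k,n},t)=\sum_{i=0}^{k-1}(-1)^i\binom ni\binom{(k-i)t-i+n-1}{n-1},$$
$$T_n(t)=\binom{t+n-k-1}{n-k}\sum_{i=0}^{k-1}\frac{\binom{n-k-1+i}{i}}{\binom{n-1}{k-1}}\binom{t+i-1}{i}.$$

Locally uniformly in $x\in\mathbb C$, we have $\binom{x+n}n=n^x\big(1/\Gamma(x+1)+O(1/n)\big)$. Hence $\operatorname{ehr}(U_{k,n},t)=O(n)$ on $|t-a|\le1/k$. By Cauchy's estimate, its $j$th derivative at $a$ is $O(n)$. Likewise,
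$$T_n(t)=n^{t-1}\big(\gamma(t)+O(1/n)\big),\qquad\gamma(t)=\frac{\Gamma(t+k-1)}{(k-1)!\,\Gamma(t)^2}.$$

If $a\notin\mathbb Z$, then $\gamma(a)>0$. If $a\in\mathbb Z$, then $\gamma(a)=\gamma'(a)=0$ and $\gamma''(a)>0$. Under (9), Leibniz's rule shows that $T_n^{(j)}(a)$ is asymptotic to a positive multiple of $n^{a-1}(\log n)^j$ in the first case, and of $n^{a-1}(\log n)^{j-2}$ in the second.

Thus $\ell\,T_n^{(j)}(a)$ is at least a positive multiple of $n^{k+a-2}$. Since $k+a-2>1$, we get $\operatorname{ehr}^{(j)}(M,a)<0$ for large $n$.

### 5.2. Centres $a>0$

We first show that it suffices to find a counterexample with exponential weights. The link between parallel extensions and binomial weights is also used in [15].

**Lemma 5.** *Let $M$ be loopless. Suppose that $\partial_t^j\mathcal E(tr;z)|_{t=a}<0$ for some real $z$ with all $z_i\ge1$. Then some parallel extension $M'$ of $M$ has $\operatorname{ehr}^{(j)}(M',a)<0$.*

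*Proof.* For $b\in\mathbb Z_{\ge0}^E$, let $M^b$ be obtained by replacing each $i$ with $b_i+1$ parallel elements. For positive integers $t$,
$$\operatorname{ehr}(M^b,t)=\sum_{x\in tP(M)\cap\mathbb Z^E}\prod_i\binom{x_i+b_i}{b_i}.$$
With $z_i=1/(1-y_i)$, this gives
$$z_1\cdots z_n\,\mathcal E(tr;z)=\sum_b\operatorname{ehr}(M^b,t)\,y^b.$$
By Lemma 1, the left side is holomorphic for $t\in\mathbb C$ and $|y_i|<1$, and its Taylor coefficients in $y$ are polynomials in $t$. So the identity holds for all $t$ and can be differentiated termwise. At the given point all $y_i$ lie in $[0,1)$, so some differentiated coefficient is negative. ∎

**The matroids.** Let $N$ be the rank-three whirl on $\{1,2,3,1',2',3'\}$. With $D=\{1,2,3\}$, its only dependent triples are $(D\setminus i)\cup i'$ for $i\in D$. Let $M_m$ be the matroid on $6m$ elements with rank function
$$r_m(A)=\min\big(|A|,\ r_{N^{\oplus m}}(A)+1,\ 3m\big).$$
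It is the truncation of the free lift of $N^{\oplus m}$.

This matroid is connected. Indeed, since $r_m\ge r_{N^{\oplus m}}$, a separator would have to be a union of copies of $N$. But $r_m(A)+r_m(E\setminus A)=3m+2$ for every nonempty proper such union.

Put $(c_1,c_2,c_3)=(\frac12,1,2)$. For small $\epsilon>0$, give each copy of $N$ the weights $z_i=c_i$ and $z_{i'}=\epsilon c_i$. Set
$$S_m(t)=\mathcal E(tr_m;z).$$
We will show that $S_m$ contains an exponentially large negative term proportional to $\sin^2\pi t$.

**Step 1: a product formula.** For an integer $t\ge1$ and $x\in\{0,\dots,t\}^6$, define the nonnegative integers
$$\operatorname{ex}(x)=\max_A\big(x(A)-tr_N(A)\big),\qquad\operatorname{df}(x)=\operatorname{ex}(x)+3t-|x|,$$
where $|x|$ is the coordinate sum. Let
$$W_t(p,q)=\sum_xz^x\,(p/\epsilon)^{\operatorname{ex}(x)}q^{\operatorname{df}(x)}.$$
An $m$-tuple of such vectors lies in $tP(M_m)$ exactly when the total of $\operatorname{ex}$ equals the total of $\operatorname{df}$ and is at most $t$. Hence
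$$S_m(t)=\sum_{s=0}^t\epsilon^s\,[p^sq^s]\,W_t(p,q)^m.\tag{10}$$

For an ordering $\sigma$ of the six elements, let $B_\sigma$ be the greedy basis of $N$. Let $\alpha$ be the first element outside $B_\sigma$ and $\omega$ the last element of $B_\sigma$. Put
$$X_\sigma=\frac{pz_\alpha}\epsilon,\qquad Y_\sigma=\frac q{z_\omega},\qquad\kappa_\sigma=\begin{cases}z_\omega/z_\alpha&\text{if $\alpha$ precedes $\omega$,}\\1&\text{otherwise.}\end{cases}$$
For complex $t$, define
$$R_t(p,q)=\sum_\sigma w_\sigma\Big(\prod_{i\in B_\sigma}z_i\Big)^t\frac{1-\kappa_\sigma X_\sigma Y_\sigma}{(1-X_\sigma)(1-Y_\sigma)}.$$
We claim that for positive integers $t$,
$$W_t\equiv R_t\pmod{p^{t+1},\,q^{t+1}}.\tag{11}$$

For integers $0\le s,s'\le t$, consider
$$f_{s,s'}(A)=\min\big(t|A|,\ tr_N(A)+s,\ 3t+s-s'\big).$$
This function is submodular, because the minimum of two submodular functions with monotone difference is submodular. The lattice points of $P(f_{s,s'})$ are the $x\in\{0,\dots,t\}^6$ with $(s,s')=(\operatorname{ex}(x)+l,\operatorname{df}(x)+l)$ for some $l\ge0$. So $\mathcal E(f_{s,s'};z)$ is the coefficient of $(p/\epsilon)^sq^{s'}$ in $W_t/(1-pq/\epsilon)$.

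On the other hand, with $y^+=\max(y,0)$,
$$v_\sigma(f_{s,s'})=t\sum_{i\in B_\sigma}\mathbf e_i+\begin{cases}s\mathbf e_\alpha-s'\mathbf e_\omega&\text{if $\alpha$ precedes $\omega$,}\\(s-s')^+\mathbf e_\alpha-(s'-s)^+\mathbf e_\omega&\text{otherwise.}\end{cases}$$
Summing the corresponding monomials against $(p/\epsilon)^sq^{s'}$ over all $s,s'\ge0$ produces the factors
$$\frac1{(1-X_\sigma)(1-Y_\sigma)}\qquad\text{and}\qquad\frac{1-X_\sigma Y_\sigma}{(1-pq/\epsilon)(1-X_\sigma)(1-Y_\sigma)},$$
respectively. Multiplying by $1-pq/\epsilon$ proves (11).

**Step 2: the limit $\epsilon\to0$.** Let $\Omega_\epsilon=\{\operatorname{Re}p\le0\}\cup\{|p|\le\epsilon/4\}$, and put
$$I(p,q)=\prod_{i=1}^3\frac1{1-c_ip}+\prod_{i=1}^3\frac1{1-q/c_i}-1+\sum_{i=1}^3\frac{c_ip}{1-c_ip}\cdot\frac{q/c_i}{1-q/c_i}.$$
We claim that, as $\epsilon\to0$,
$$\sup\big\{|R_t(p,q)-I(p,q)|:\ p,q\in\Omega_\epsilon,\ |t-a|\le a/2\big\}\longrightarrow0.\tag{12}$$

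For $p,q\in\Omega_\epsilon$, each $X\in\{X_\sigma,Y_\sigma\}$ has $\operatorname{Re}X\le0$ or $|X|\le\frac12$. So $|1/(1-X)|\le2$ and $|X/(1-X)|\le1$.

Each $w_\sigma$ is a rational function of $\epsilon$ that stays bounded as $\epsilon\to0$. The same holds for $w_\sigma\kappa_\sigma$. Indeed, $\kappa_\sigma=O(1/\epsilon)$, and it is unbounded only if a primed element precedes an unprimed one. In that case some primed element immediately precedes an unprimed one, so $w_\sigma=O(\epsilon)$.

Consequently, the terms with $B_\sigma\ne D$ are uniformly $O(\epsilon^{a/2})$. In the terms with $B_\sigma=D$, we have $\prod_{i\in D}z_i=1$, and $X_\sigma,Y_\sigma$ do not depend on $\epsilon$. Their sum therefore converges uniformly to a rational function independent of $t$.

To identify this function, fix $s,s'$ and an integer $t>s+s'$. The terms with $B_\sigma\ne D$ contribute $O(\epsilon^{t-s-s'})$ to $[p^sq^{s'}]R_t$. By (11), the corresponding coefficient of the limit is $\lim_{\epsilon\to0}[p^sq^{s'}]W_t$.

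Write $y_i=t-x_i$ for $i\in D$, and let $y'$ be the restriction of $x$ to the primed elements. Then
$$x(A)-tr_N(A)=y'(A\setminus D)-y(A\cap D)-t\big(r_N(A)-|A\cap D|\big).$$
Thus $\operatorname{ex}(x)\le|y'|$, with equality exactly when the support of $y'$ lies in the closure of $D\setminus\operatorname{supp}y$. This means that $y=0$, or $y'=0$, or the two supports are $\{i\}$ and $\{i'\}$ for some $i$.

The term of $x$ in $W_t$ carries the factor $\epsilon^{|y'|-\operatorname{ex}(x)}$, so only these $x$ survive. Each contributes $\prod_i(c_ip)^{y'_{i'}}(q/c_i)^{y_i}$. The generating function of these contributions is $I$, which proves (12).

**Step 3: choice of constants.** For real $p,q\le0$, put $\xi_i=-c_ip/(1-c_ip)$ and $\zeta_i=-(q/c_i)/(1-q/c_i)$. These lie in $[0,1]$, and
$$I=\prod_i(1-\xi_i)+\prod_i(1-\zeta_i)-1+\sum_i\xi_i\zeta_i.$$
This expression is multiaffine, and checking the vertices of the cube gives $|I|\le2$. Moreover, $I\to2$ as $p,q\to-\infty$.

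Next suppose that $p,q\in\Omega_\epsilon$, that $\epsilon\le\eta$, and that $\min(|p|,|q|)\le\eta$. Then the definition of $I$ gives $|I|\le1+O(\eta)$.

By (12), we can therefore fix a small $\eta>0$, and then $\epsilon<\eta^2$, so that the following hold for $|t-a|\le a/2$:

1. $|R_t(p,q)|\le1.02$ if $p,q\in\Omega_\epsilon$ and $\min(|p|,|q|)\le\eta$;
2. $|R_t(p,q)|\le2.01$ for real $p,q\le0$;
3. $R_a(p,q)\ge1.98$ for all sufficiently negative real $p,q$.

**Step 4: interpolation in $t$.** Define a contour $\mathcal C$ as follows. It comes from $-\infty$ along the lower side of the negative axis to $-\eta$, and follows the quarter circle $|p|=\eta$ to $-\mathrm i\eta$. It then follows the imaginary axis to $-\mathrm i\epsilon/4$ and the right half of the circle $|p|=\epsilon/4$ to $\mathrm i\epsilon/4$. It returns symmetrically to $-\infty$. The whole contour lies in $\Omega_\epsilon$. Put
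$$K_t(p,q)=\frac{1-\epsilon^tp^{-t}q^{-t}}{pq/\epsilon-1}.$$
We claim that for $\operatorname{Re}t>0$,
$$S_m(t)=R_t(0,0)^m+\frac1{(2\pi\mathrm i)^2}\int_{\mathcal C}\int_{\mathcal C}R_t(p,q)^m\,K_t(p,q)\,\frac{dp\,dq}{pq}.\tag{13}$$

For positive integers $t$, we have $K_t=\sum_{s=1}^t(\epsilon/pq)^s$. The two rays of $\mathcal C$ cancel, and (13) follows from (10) and (11).

For general $t$, let $p,q$ lie on or outside $\mathcal C$. Suppose that $pq=\epsilon$. Then $p$ and $q$ are not both on the negative axis, since $\eta^2>\epsilon$. Hence $\arg p+\arg q=0$, and the singularity of $K_t$ is removable. Also $K_t=O(1/|pq|)$ on this region.

The function $R_t^m$ is a linear combination of products of a rational function of $p$ and a rational function of $q$. These factors are independent of $t$, are bounded at infinity, and have their poles in $[\epsilon/2,\infty)$. The coefficients of the combination are exponential polynomials in $t$.

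So the integral converges absolutely, and closing both contours expresses it as a finite sum of residues at positive points. The partial derivatives of $K_t$ at such points are exponential polynomials in $t$. Hence so is the right side of (13). The left side is an exponential polynomial by Lemma 1, and (13) follows.

**Step 5: the estimate.** Consider the part of (13) in which both variables lie on the rays. The single-valued part $1/(pq/\epsilon-1)$ of $K_t$ cancels. For a bounded function $h$ taking the same values on both rays,
$$\frac1{2\pi\mathrm i}\int_{\rm rays}h(p)\,p^{-t}\frac{dp}p=-\frac{\sin\pi t}\pi\int_\eta^\infty h(-x)\,x^{-t}\frac{dx}x.$$
Property 1 bounds all remaining parts of (13). Thus, uniformly on $|t-a|\le a/2$,
$$S_m(t)=-\frac{\sin^2\pi t}{\pi^2}J_m(t)+O(1.02^m),\tag{14}$$
where the error term is holomorphic and
$$J_m(t)=\int_\eta^\infty\!\!\int_\eta^\infty R_t(-x,-y)^m\,\frac{(xy/\epsilon)^{-t}}{xy/\epsilon-1}\,\frac{dx\,dy}{xy}.$$

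Property 2 gives $J_m(t)=O(2.01^m)$. Take $m$ even. At $t=a$ the integrand is then nonnegative, so property 3 gives $J_m(a)\ge C\cdot1.98^m$ with $C>0$ independent of $m$.

Set $i_0=0$ if $a\notin\mathbb Z$, and $i_0=2$ if $a\in\mathbb Z$. By (9), $i_0\le j$. From (14) and Cauchy's estimates, there is $C'>0$ such that for large even $m$,
$$S_m^{(i_0)}(a)\le-C'\,1.98^m,\qquad S_m^{(i)}(a)=\begin{cases}O(1.02^m)&\text{if }i<i_0,\\O(2.01^m)&\text{if }i_0<i\le j.\end{cases}$$

Finally, put $\Lambda=1.1^m$ and $\mu=\exp(\Lambda/(3m))$. By (3), $\mathcal E(tr_m;\mu z)=\exp(\Lambda t)S_m(t)$. Therefore
$$\partial_t^j\mathcal E(tr_m;\mu z)\big|_{t=a}=\exp(\Lambda a)\sum_{i=0}^j\binom ji\Lambda^{j-i}S_m^{(i)}(a).$$
Since $1.1^2\cdot1.02<1.98$ and $2.01/1.1<1.98$, the term $i=i_0$ dominates. So this derivative is negative for large even $m$.

For such $m$, all coordinates of $\mu z$ also exceed $1$. Lemma 5 gives a parallel extension $M'$ of $M_m$ with $\operatorname{ehr}^{(j)}(M',a)<0$. It is connected because $M_m$ is. This completes the proof of Theorem C. ∎
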